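\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The $4,7$ cases of Sylvester's conjecture]
{A short proof of the $4,7$ cases of Sylvester's conjecture on cube sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yin's theorem that $p$ and $p^2$ are sums of two
rational cubes for every prime $p\equiv4,7\pmod 9$. As in the work of Elkies
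and Yin, the solution comes from a single CM point. We show that this point has
infinite order by excluding three torsion points: the origin by a congruence for
the periods of a theta series, and the other two by reduction at a prime above
$p$. The argument needs no information about Manin--Stevens constants, no case
of the BSD conjecture, and no result on unbounded denominators.
\end{abstract}

\maketitle

\section{Introduction}

Call an integer a cube sum if it equals $a^3+b^3$ with $a,b\in\BQ$. The
conjecture named after Sylvester, which took shape in the work of Selmer
\cite{Selmer} and Birch--Stephens \cite{BS}, predicts that every prime
$p\equiv4,7,8\pmod9$ is a cube sum.

Elkies announced the classes $4$ and $7$ in \cite{Elkies}, without publishing a
proof; see also \cite[\S4.1]{DV09}. Dasgupta and Voight \cite{DV18} treated
these classes when $3$ is not a cube modulo $p$, and Yin \cite{Yin} settled them
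in general. Burungale and Tian \cite{BT} then settled the class $8$. A different
route, through Iwasawa theory and a converse to the theorem of Gross--Zagier and
Kolyvagin, is taken in Kriz's preprint \cite{Kriz}. Our purpose is to prove
Yin's theorem by classical means.

\begin{theorem}\label{main}
If $p$ is a prime congruent to $4$ or $7$ modulo $9$, then each of $p$ and $p^2$
is a sum of two rational cubes.
\end{theorem}

The point is obtained as follows. Let $K=\BQ(\sqrt{-3})$, write
$p=\varpi\bar\varpi$ with $\varpi\equiv1\pmod3$, and fix $k\in\{1,2\}$. For
$a\in K^\times$ put
\[E_a:\ y^2=x^3+a^2/4.\]
A theta series of level $N=9p$ or $27p$ gives a map
$\varphi:X_1(N)\to E_{\varpi^k}$. We evaluate it at a CM point $\tau_0$ of
discriminant $-27$. A cubic twist carries $P=\varphi(\tau_0)$ into
$E_{p^k}(K)$, a group with only three torsion points. This plan is Elkies's. The
theta series, its level and the shape of $\tau_0$ are taken from \cite{Yin}.

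The difficulty is to show that $P$ is none of the three points $O$,
$(0,\pm\varpi^k/2)$. Yin does so by proving that the cube roots of certain
modular functions have congruence level. This uses the unbounded denominators
theorem \cite{CDT}. It also requires the Manin--Stevens constant to be a unit,
which he proves separately at $2$, $3$ and $p$, using at $3$ the BSD formula of
Burungale--Flach \cite{BF}. We replace all of this by two observations.
\begin{enumerate}
\item The reflection $\tau\mapsto1/(N\bar\tau)$ fixes $\tau_0$ on $X_0(N)$ and
exchanges the cusps $0$ and $\infty$. This forces $P\ne O$, because the integral
of the theta series from $\infty$ to $0$ has smaller $3$-adic valuation than all
its periods. The latter fact comes down to $3\nmid(p-1)/6$.
\item Modulo $\varpi$, the CM point lies on the same component of the modular
curve as $\infty$. Hence $P$ has nonsingular reduction, whereas
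$(0,\pm\varpi^k/2)$ reduce to the singular point.
\end{enumerate}
The period computation behind (1) also constructs $\varphi$ over $K$, so we do
not have to decompose the Jacobian of $X_1(N)$.

Several of the ideas have earlier sources. Playing the Fricke involution against
complex conjugation goes back to Heegner and Birch \cite{Birch}. Yin uses the
Fricke involution and the nonvanishing of $\varphi(0)$ in a similar way, though
he reaches the latter by another argument
\cite[Proposition 5.8 and the proof of Theorem 8.6]{Yin}. Periods of theta
series were computed through complex multiplication by Hecke \cite{Hecke}. Our
finite sum is of the kind used for $L$-values in \cite{BSD,Stephens}, and
Stevens \cite{Stevens} controlled period lattices by twisted $L$-values.
Extending a parametrization to the N\'eron model is the usual way to prove
integrality statements \cite{Stevens}, \cite[\S7]{Yin}, and reduction above $p$
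is used to exclude torsion, in a different construction, in \cite{DV18}. What we
add is the congruence of Proposition~\ref{period} and its combination with (2).
We cannot say how much of this is anticipated by Elkies's unpublished argument,
and we have not seen the companion paper of Yin cited in \cite{BT}. No result of
\cite{Yin} is used in the proof.

Section 2 states the classical facts that we quote and proves two small lemmas
on torsion. Section 3 computes the periods and defines $\varphi$. The CM point
is constructed in Section 4 and shown to have infinite order in Section 5.
Section 6 contains an example.

\section{Preliminary}

Let $e(t)=e^{2\pi it}$, $q=e(\tau)$, $\omega=e(1/3)$ and $\CO=\BZ[\omega]$. Each
element of $\CO$ prime to $3$ is congruent modulo $3$ to exactly one of the six
units. Fix a valuation $v$ on $\ov\BQ\subset\BC$ with $v(3)=1$, and write
$a\equiv_v b$ if $v(a-b)>0$. In particular $\omega\equiv_v1$. The $\CO$-module
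\[\fm=\{a\in K: v(a)>0\}\]
is stable under complex conjugation, since $K$ has only one prime above $3$.

The letter $\lambda$ denotes a prime element of $\CO$ with
$\lambda\equiv1\pmod3$; finitely many $\lambda$ may always be discarded. We
write $\sigma_\lambda$ for its arithmetic Frobenius in the finite abelian
extension of $K$ under discussion. By Chebotarev's theorem, an element of that
extension which is fixed by all $\sigma_\lambda$ lies in $K$.

\subsection{The cubic character}
Put $\chi(\alpha)=\left(\frac{\alpha}{\varpi}\right)_3^k$, with $\chi(\alpha)=0$
if $\varpi\mid\alpha$. Then $\chi(-1)=1$ and
\begin{equation}\label{chiomega}
\chi(\omega)=\omega^{k(p-1)/3}=
\begin{cases}\omega,&p^k\equiv4\pmod9,\\ \omega^2,&p^k\equiv7\pmod9.\end{cases}
\end{equation}
Fix $\theta\in\BC$ with $\theta^3=\varpi^k$, and let $\bar\theta$ be its complex
conjugate. Cubic reciprocity \cite[Chapter 9]{IR} gives
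$\left(\frac\varpi\lambda\right)_3=\left(\frac\lambda\varpi\right)_3$ and
$\left(\frac{\bar\varpi}\lambda\right)_3=\left(\frac\lambda{\bar\varpi}\right)_3
=\left(\frac{\bar\lambda}\varpi\right)_3^{-1}$. Therefore
\begin{equation}\label{kummer}
\sigma_\lambda(\theta)=\chi(\lambda)\,\theta,\qquad
\sigma_\lambda(\bar\theta)=\chi(\bar\lambda)^{-1}\,\bar\theta.
\end{equation}

\subsection{The elliptic curves}
The ring $\CO$ acts on $E_a$ by $[\omega](x,y)=(\omega x,y)$. The points of order
$3$ on $E_a$ are those with $x(x^3+a^2)=0$. Thus
\[E_1[3]=\{O,\ (0,\pm1/2),\ (-\omega^j,\pm\sqrt{-3}/2):j=0,1,2\}\subset E_1(K).\]
By the theory of complex multiplication \cite[Chapter II, \S\S2, 9, 10]{Sil2},
the field $K(E_1[3n])$ is abelian over $K$, and $\sigma_\lambda$ acts on
$E_1[3n]$ as a generator of $\lambda\CO$. That generator is $1$ modulo $3$
because $E_1[3]\subset E_1(K)$. So for each $n\geq1$,
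\begin{equation}\label{frob}
\sigma_\lambda(T)=[\lambda]T\qquad(T\in E_1[n]).
\end{equation}

Let $L=\Omega\CO$ be the lattice with invariants $g_2=0$, $g_3=-1$, and let
$\wp,\zeta$ be its Weierstrass functions. Then $(\wp,\wp'/2)$ identifies $\BC/L$
with $E_1(\BC)$, compatibly with the action of $\CO$. The six points of $E_1[3]$
not fixed by $[\omega]$ form one orbit under the units. After multiplying
$\Omega$ by a unit, we may thus assume that $\wp(\Omega/3)=-1$ and
$\wp'(\Omega/3)=-\sqrt{-3}$.

For $z\notin L$, the series $\sum_{w\in z+L}\bar w|w|^{-2s}$ continues
analytically to $s=1$. Its value $G(z)$ there differs from $\zeta(z)$ by an
$\mathbb R$-linear function of $z$ \cite[Proposition 1.5]{GS}. The addition
formula $\zeta(u+z)+\zeta(u-z)-2\zeta(u)=\wp'(u)/(\wp(u)-\wp(z))$ therefore gives
\begin{equation}\label{addition}
G(\Omega/3+z)+G(\Omega/3-z)-2G(\Omega/3)=\frac{\sqrt{-3}}{1+\wp(z)}.
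\end{equation}

\begin{lemma}\label{three}
If $(x,y)\in E_1(\ov\BQ)$ has finite order prime to $3$, then
\[(1+x^3)/3\equiv_v1\qquad\text{and}\qquad -x\equiv_v1.\]
\end{lemma}
\begin{proof}
Let $t^3=-1/4$. The substitution $x=t+3^{1/2}X$, $y=3^{3/4}Y$ turns $E_1$ into
$Y^2=X^3+3^{1/2}tX^2+t^2X$. This equation is $v$-integral, so its nonzero torsion
points of order prime to $3$ are $v$-integral \cite[Theorem VII.3.4]{Sil1}. Hence
$v(y)\geq3/4$, and $(1+x^3)/3=1/4+y^2/3\equiv_v1$. In particular
$(-x)^3\equiv_v1$, and cubing is injective in characteristic $3$.
\end{proof}

\begin{lemma}\label{torsion}
The torsion subgroup of $E_{p^k}(K)$ is $\{O,(0,\pm p^k/2)\}$.
\end{lemma}
\begin{proof}
There is no point of order $2$, as $p^{2k}/4$ is not a cube in $K$. The model
$y^2+p^ky=x^3$ has good reduction at $2$, so the torsion subgroup embeds in the
group of $\BF_4$-points of $y^2+y=x^3$. That group has nine elements, so it is
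the reduction of $E_1[3]$ and is killed by $3$. Finally, $x^3+p^{2k}$ has no root
in $K$.
\end{proof}

\subsection{The theta series}
Put
\[f(\tau)=\sum_{\substack{\alpha\in\CO\\ \alpha\equiv1\ (3)}}
\chi(\alpha)\,\bar\alpha\,q^{|\alpha|^2},\qquad
N=\begin{cases}9p,&p^k\equiv4\pmod9,\\ 27p,&p^k\equiv7\pmod9.\end{cases}\]
Replacing $\alpha$ by $\bar\alpha$ shows that $f$ is the theta series of the
Hecke character
\[\psi(\alpha\CO)=\chi(u)u^{-1}\cdot\chi(\bar\alpha)\cdot\alpha,
\qquad u\in\CO^\times,\ u\equiv\alpha\pmod3.\]
The character $u\mapsto\chi(u)u^{-1}$ is nontrivial on $-1$. By
\eqref{chiomega}, it is trivial on $\omega$ exactly when $p^k\equiv4\pmod9$. So
$\psi$ has conductor $\sqrt{-3}\,\bar\varpi$ in that case and $3\bar\varpi$ in
the other; in both, the conductor has norm $N/3$. By the theorem of Hecke and
Shimura \cite[Theorem 4.8.2]{Miyake}, $f$ is a cuspidal newform of weight $2$ and
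level $N$, with character
$d\mapsto\left(\frac d3\right)\psi(d\CO)/d=\chi(d)$. Like every newform, it
satisfies
\begin{equation}\label{fricke}
f\bigl(-1/(N\tau)\bigr)=\eta N\tau^2\,\ov{f(-\bar\tau)}
\end{equation}
for some constant $\eta$ \cite[Theorem 4.6.15]{Miyake}.

\subsection{The modular curve}\label{model}
We use the standard model $\CX=X_\mu(N)$ of $X_1(N)$ over $\BZ$; see
\cite[\S9.3, especially Theorem 9.3.7, and \S12.3]{DI}. It has the following
properties.
\begin{enumerate}
\item[(a)] Away from the cusps, $\CX$ classifies pairs $(A,\iota)$, where $A$ is
an elliptic curve and $\iota:\mu_N\hookrightarrow A$ is a closed immersion of
group schemes. A point $\tau$ of the upper half plane gives
$A=\BC/(\BZ+\BZ\tau)$ with $\iota(e(1/N))=1/N$. A matrix in $\Gamma_0(N)$ with
lower right entry $d$ sends $(A,\iota)$ to $(A,d\iota)$.
\item[(b)] The scheme $\CX$ is smooth over $\BZ$, with geometrically irreducible
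fibres. (The fibres at primes dividing $N$ are not proper.)
\item[(c)] The Tate curve makes $\infty$ a $\BZ$-point of $\CX$ with formal
parameter $q$. In particular, a function on $X_1(N)$ whose $q$-expansion lies in
$K((q))$ is defined over $K$.
\end{enumerate}

\section{Periods and the modular parametrization}

For $\tau$ in the upper half plane or a cusp, let
$F(\tau)=2\pi i\int_{i\infty}^\tau f(z)\,dz$. On the upper half plane,
\[F(\tau)=\sum_{\alpha\equiv1\ (3)}\frac{\chi(\alpha)}{\alpha}\,q^{|\alpha|^2}
\in qK[[q]].\]
The next proposition is the one substantial computation in the paper.

\begin{proposition}\label{period}
Let $d$ be either $1$ or a prime $d\equiv1\pmod3$ different from $p$, and let
$b$ be an integer prime to $d$. Define $S$ by
\[F(b/d)=\frac{\sqrt{-3}\,\Omega}{3\varpi}\,S.\]
Then $\theta S\in K$ and $S\equiv_v(p-1)/6$.
\end{proposition}

\begin{proof}
We first write $S$ as a finite sum. By the Mellin transform, $F(b/d)$ is the
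value at $s=1$ of the analytic continuation of
\[\sum_{\alpha\equiv1\ (3)}\chi(\alpha)\,e(b|\alpha|^2/d)\,
\bar\alpha\,|\alpha|^{-2s}.\]
Let $\delta=d\varpi$. Since $\delta\equiv1\pmod3$, we may write
$\alpha=\delta+3\beta$ with $\beta\in\CO$. Then $\chi(\alpha)e(b|\alpha|^2/d)$
equals
\[h(\beta):=\chi(3\beta)\,e(9b|\beta|^2/d),\]
which depends only on $\beta$ modulo $\delta$. Let $B$ be the set of classes in
$\CO/\delta\CO$ not divisible by $\varpi$. Summing over each class gives
\[F(b/d)=\frac{\Omega}{3\delta}\sum_{\beta\in B}
h(\beta)\,G\Bigl(\frac\Omega3+\frac{\beta\Omega}\delta\Bigr).\]
The group $\CO^\times$ acts freely on $B$, and $h(u\beta)=\chi(u)h(\beta)$ for
$u\in\CO^\times$. So $h$ is even, and $\sum_\beta h(\beta)=0$ because
$\chi(\omega)\neq1$. Pairing $\beta$ with $-\beta$ and using \eqref{addition},
we obtain
\begin{equation}\label{S}
S=\frac1{2d}\sum_{\beta\in B}\frac{h(\beta)}{1+x_\beta},
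\qquad x_\beta=\wp(\beta\Omega/\delta).
\end{equation}
Here $x_\beta$ is the abscissa of a nonzero point of $E_1[dp]$.

It follows that $S$ lies in an abelian extension of $K$. We have
$\sigma_\lambda(x_\beta)=x_{\lambda\beta}$ by \eqref{frob}. Also
$\sigma_\lambda(h(\beta))=\chi(\lambda)^{-1}h(\lambda\beta)$, since
$\sigma_\lambda$ raises $d$th roots of unity to the power $|\lambda|^2$. Thus
$\sigma_\lambda(S)=\chi(\lambda)^{-1}S$, and $\theta S\in K$ by \eqref{kummer}.

For the congruence, write $\chi(\omega)=\omega^{-j}$ with $j\in\{1,2\}$. From
$1/(1+x)=(1-x+x^2)/(1+x^3)$ we get
\[\sum_{m=0}^2\frac{\omega^{-jm}}{1+\omega^mx}=\frac{3(-x)^j}{1+x^3}.\]
Since $x_{-\beta}=x_\beta$ and $x_{\omega\beta}=\omega x_\beta$, collecting the
terms of \eqref{S} into orbits yields
\[S=\frac1d\sum_{\beta\in B/\CO^\times}h(\beta)\,
\frac{3(-x_\beta)^j}{1+x_\beta^3}.\]
By Lemma~\ref{three}, each fraction in this sum is $\equiv_v1$. So is
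$\chi(3\beta)$. Therefore
\[S\equiv_v\frac1d\sum_{\beta\in B/\CO^\times}e(9b|\beta|^2/d)
=\frac{p-1}{6d}\sum_{\beta\in\CO/d\CO}e(9b|\beta|^2/d),\]
where the equality uses $B\simeq(\CO/\varpi\CO)^\times\times\CO/d\CO$. The last
sum equals $d$. This is clear if $d=1$. Otherwise $d$ splits in $K$, and the sum
is $\sum_{m,n\in\BF_d}e(9bmn/d)=d$.
\end{proof}

Since $p\not\equiv1\pmod9$, the integer $(p-1)/6$ is prime to $3$. So for $b/d$
as in the proposition,
\begin{equation}\label{ratio}
F(0)\in K^\times\cdot\Omega/\theta,\qquad F(b/d)/F(0)\in1+\fm.
\end{equation}

Let $\gamma\in\Gamma_0(N)$ have second column $(b,d)$, and put
$\kappa(\gamma)=F(\gamma\infty)$. The modularity of $f$ gives
\begin{equation}\label{cocycle}
F(\gamma\tau)=\chi(d)F(\tau)+\kappa(\gamma).
\end{equation}
Let $\Lambda$ be the $\CO$-module generated by $3F(0)$ and all the periods
$\kappa(\gamma)$.

\begin{corollary}\label{lattice}
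We have $\Lambda\subset F(0)\fm$, and $c\Lambda=\theta^{-1}L$ for some
$c\in K^\times$.
\end{corollary}
\begin{proof}
If $\gamma\infty=\infty$, then $\kappa(\gamma)=0$. Otherwise we may replace
$\gamma$ by $\pm\gamma\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$,
which does not change $\kappa(\gamma)$. By Dirichlet's theorem we can arrange in
this way that $d$ is a prime congruent to $1$ modulo $3$ and different from $p$.
Taking $\tau=0$ in \eqref{cocycle} and using \eqref{ratio}, we find
\[\kappa(\gamma)/F(0)=F(b/d)/F(0)-\chi(d)\in\fm.\]
This proves the first claim.

The group $\Gamma_0(N)$ is finitely generated, and
$\kappa(\gamma\gamma')=\kappa(\gamma)+\chi(d)\kappa(\gamma')$. So $\Lambda$ is a
nonzero finitely generated submodule of $K\Omega/\theta$. The second claim
follows because $\CO$ is a principal ideal domain.
\end{proof}

We will not need to know anything more about $c$. The lattice
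$L'=\theta^{-1}L$ has invariants $g_2=0$ and $g_3=-\varpi^{2k}$, so it
uniformizes $E_{\varpi^k}$. Define
\[\varphi(\tau)=\Bigl(\wp_{L'}\bigl(cF(\tau)\bigr),\
\tfrac12\wp_{L'}'\bigl(cF(\tau)\bigr)\Bigr).\]
Note that $\varphi(\tau)=O$ if and only if $F(\tau)\in\Lambda$.

\begin{proposition}\label{param}
The map $\varphi$ is a morphism $X_1(N)\to E_{\varpi^k}$ defined over $K$. It
satisfies $\varphi(\infty)=O$ and $\varphi(A,d\iota)=[\chi(d)]\varphi(A,\iota)$
for every integer $d$ prime to $N$.
\end{proposition}
\begin{proof}
By \eqref{cocycle}, $\varphi(\gamma\tau)=[\chi(d)]\varphi(\tau)$ for
$\gamma\in\Gamma_0(N)$. Since $f$ is a cusp form, $\varphi$ is therefore a
holomorphic map on $X_1(N)$, and it sends $\infty$ to $O$. The Laurent
coefficients of $\wp_{L'}$ lie in $K$, and $cF\in qK[[q]]$. So both coordinates
of $\varphi$ have $q$-expansions in $K((q))$. Now apply (a) and (c) of
\S\ref{model}.
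\end{proof}

\section{The CM point}

Let $R=\BZ+3\CO=\BZ[3\omega]$. Let $A$ be the quotient of $E_1$ by the subgroup
generated by the $K$-rational point corresponding to $\Omega/3$. Then
$A(\BC)=\BC/\frac\Omega3R$, which we identify with $\BC/R$. The curve $A$ and the
action of $R$ on it are defined over $K$. By \eqref{frob} with $n=3N$, the
automorphism $\sigma_\lambda$ acts on $A[N]$ as $\lambda\in R$. Put
\[\nu=\begin{cases}3\omega\varpi,&N=9p,\\ 3\sqrt{-3}\,\varpi,&N=27p.\end{cases}\]
Then $\nu\in R$ and $\nu\bar\nu=N$, and neither $\nu/3$ nor $\nu/p$ lies in $R$.
Hence $R/\nu R$ is cyclic of order $N$, so it is the ring $\BZ/N\BZ$. The same
holds for $\bar\nu$. In particular $A[\nu]$ and $A[\bar\nu]$ are cyclic of order
$N$.

Choose $r\in\BZ$ with $r+3\omega\in\nu R$, and set
\[\tau_0=\frac{r+3\omega}N,\qquad P=\varphi(\tau_0).\]
Comparing indices in $R$ gives $\nu R=\BZ N+\BZ(r+3\omega)$, that is,
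$\BZ+\BZ\tau_0=\bar\nu^{-1}R$. Multiplication by $\bar\nu$ sends $1/N$ to
$1/\nu$. So $\tau_0$ represents a pair $(A,\iota)$ in which $\iota$ is an
isomorphism $\mu_N\to A[\nu]$.

Consider the isomorphism
\[\phi:E_{\varpi^k}\longrightarrow E_{p^k},\qquad
(x,y)\longmapsto(\bar\theta^2x,\ \bar\varpi^ky).\]

\begin{theorem}\label{rational}
The point $Q=\phi(P)$ belongs to $E_{p^k}(K)$.
\end{theorem}
\begin{proof}
The pair $(A,\iota)$ is defined over the abelian extension $K(A[N])$ of $K$,
which contains $\mu_N$. The automorphism $\sigma_\lambda$ acts on $A[N]$ as
$\lambda$ and on $\mu_N$ as $\lambda\bar\lambda$. Hence
$\sigma_\lambda\circ\iota\circ\sigma_\lambda^{-1}=d\iota$, where $d$ is an integer
with $d\bar\lambda\equiv1\pmod{\nu R}$. Since $\varpi\mid\nu$, we have
$\chi(d)=\chi(\bar\lambda)^{-1}$. Proposition~\ref{param} now gives
\[\sigma_\lambda(P)=\varphi(A,d\iota)=[\chi(\bar\lambda)^{-1}]P.\]
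Together with \eqref{kummer}, this yields
$\sigma_\lambda(Q)=[\chi(\bar\lambda)^{-3}]Q=Q$.
\end{proof}

\section{Nontriviality of the CM point}

\begin{proposition}\label{notzero}
We have $P\neq O$.
\end{proposition}
\begin{proof}
Integrating \eqref{fricke} gives $F(-1/(N\tau))-F(0)=\eta\,\ov{F(-\bar\tau)}$.
At $\tau=0$ this says that $\eta=-F(0)/\ov{F(0)}$. Replacing $\tau$ by
$-\bar\tau$, we get
\begin{equation}\label{reflect}
\frac{F\bigl(1/(N\bar\tau)\bigr)}{F(0)}
+\ov{\left(\frac{F(\tau)}{F(0)}\right)}=1.
\end{equation}

On $X_0(N)$, the point $\tau_0$ represents $(A,A[\nu])$. Since $\bar R=R$, the
point $-\bar\tau_0$ represents $(A,A[\bar\nu])$. Its image $1/(N\bar\tau_0)$
under the Fricke involution represents $(A/A[\bar\nu],\,A[N]/A[\bar\nu])$, and
multiplication by $\bar\nu$ identifies this pair with $(A,A[\nu])$. Hence
$1/(N\bar\tau_0)=\gamma\tau_0$ for some $\gamma\in\Gamma_0(N)$.

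Suppose that $P=O$. Then $F(\tau_0)\in\Lambda$, and so
$F(\gamma\tau_0)\in\Lambda$ by \eqref{cocycle}. By Corollary~\ref{lattice}, both
terms on the left of \eqref{reflect} at $\tau=\tau_0$ lie in $\fm=\bar\fm$. This
is impossible, as $1\notin\fm$.
\end{proof}

\begin{proposition}\label{notthree}
We have $P\neq(0,\pm\varpi^k/2)$.
\end{proposition}
\begin{proof}
Embed $\ov\BQ$ in $\ov\BQ_p$ so that $\varpi$ is not a unit. Then $K\subset\BQ_p$,
the element $\varpi$ is a uniformizer of $\BZ_p$, and $\bar\nu$ is a unit.

We first show that $(A,\iota)$ is an integral point of $\CX$. Being isogenous to
$E_1$, the curve $A$ extends to an elliptic curve over $\BZ_p$, on which $R$
acts. The endomorphism $\bar\nu$ multiplies the invariant differential by a unit,
so it is \'etale. Thus $\ker\bar\nu\simeq\BZ/N\BZ$ over the ring of integers $W$
of some finite extension of $\BQ_p$. The isogenies $\nu$ and $\bar\nu$ are dual,
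so their kernels are Cartier dual \cite[\S2.8]{KM}. This gives an isomorphism
$\mu_N\to\ker\nu$ over $W$. Its generic fibre differs from $\iota$ by an element
of $(\BZ/N\BZ)^\times$, so $\iota$ also extends to an isomorphism over $W$. Hence
$(A,\iota)\in\CX(W)$.

Let $\CE$ be the N\'eron model of $E_{\varpi^k}$ over $\BZ_p$. Since $\CX$ is
smooth, the N\'eron mapping property extends $\varphi$ to a morphism
$\CX_{\BZ_p}\to\CE$. The special fibre of $\CX_{\BZ_p}$ is connected, and the
section $\infty$ maps to the zero section. So this morphism factors through the
identity component $\CE^0$, and $P\in\CE^0(W)$.

The equation $y^2=x^3+\varpi^{2k}/4$ is minimal over $\BZ_p$, because its
discriminant has valuation $4k<12$. Therefore $\CE^0$ is the smooth locus of this
Weierstrass model \cite[Corollary IV.9.1]{Sil2}. The points $(0,\pm\varpi^k/2)$
reduce to the singular point $(0,0)$, so they are not in $\CE^0(W)$.
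\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=p^k$. By Theorem~\ref{rational} and the last two propositions, $Q$ is a
point of $E_n(K)$ other than $O$ and $(0,\pm n/2)$. By Lemma~\ref{torsion}, it
has infinite order. The points $Q+\bar Q$ and $[\sqrt{-3}](Q-\bar Q)$ are fixed
by complex conjugation, and they cannot both be torsion. So $E_n(\BQ)$ is
infinite. The curve $Y^2=X^3-432n^2$ is $3$-isogenous to $E_n$ over $\BQ$, so it
has an affine rational point $(X,Y)$. Necessarily $X>0$, and
\[\left(\frac{36n+Y}{6X}\right)^3+\left(\frac{36n-Y}{6X}\right)^3=n.\qedhere\]
\end{proof}

\section{Example}

The following numerical illustration is not part of the proof. Take $p=7$,
$\varpi=1+3\omega$ and $k=2$. Then $N=63$ and $\nu=-9-6\omega$. Since
$-27+3\omega=\nu(1-3\omega)$, we may take $\tau_0=(\omega-9)/21$. The series
\[F=q-\frac{\omega}{2}q^4+\frac{1+3\omega}{7}q^7-\frac{7}{13}q^{13}
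+\frac{\omega^2}{4}q^{16}-\frac{7\omega^2}{19}q^{19}+\cdots\]
gives $F(\tau_0)\approx-0.535-0.173i$. With $c=1$ (compare
\cite[Theorem 6.1]{Yin}) one finds $y(P)\approx3.25-3.90i$, which matches
$1-\frac92\omega$. For a suitable choice of $\theta$, this leads to
\[Q=\Bigl(11+13\omega,\ \frac{17}2+39\omega\Bigr)\in E_{49}(K),\qquad
Q+\Bigl(0,\frac{49}2\Bigr)=\Bigl(-\frac{49}3,\ \frac{637}{18}\sqrt{-3}\Bigr).\]
The isomorphism $(x,y)\mapsto(-12x,-24\sqrt{-3}\,y)$ takes the last point to
$(196,2548)$ on $Y^2=X^3-432\cdot49^2$, and we arrive at
\[49=\Bigl(\frac{11}3\Bigr)^3+\Bigl(-\frac23\Bigr)^3.\]

\end{document}
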